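\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\nn}{\mathsf n}

\begin{document}

\title{Extended states in ladder models with arbitrary transverse correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tight-binding ladders with any number of strands, a fixed positive definite hopping matrix, and independent, identically distributed rungs. The correlations inside a rung are arbitrary. We prove that the continuous spectral subspace consists exactly of the Bloch wave packets that never feel the disorder, and that its complement is spanned by exponentially localized eigenfunctions. This gives a necessary and sufficient rank condition for pure point spectrum. Dynamical localization of the complement holds away from finitely many energies, whose maximal number we find for equal hoppings. The base-paired ladder model of DNA is dynamically localized on its whole spectrum unless all four base energies coincide.
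\end{abstract}

\maketitle

\section{Introduction}

Uncorrelated disorder localizes the electronic states of a wire,~\cite{Abrahams} so proposals for coherent transport in DNA have turned to correlations. Caetano and Schulz argued that base pairing delocalizes the states of a two-strand ladder.~\cite{Caetano} D\'{\i}az, Sedrakyan, Sedrakyan and Dom\'{\i}nguez-Adame reached the opposite conclusion for a standard set of base energies, using the Landauer exponent and numerical Lyapunov exponents.~\cite{Diaz} The Landauer exponent comes from an averaged second moment and bounds the Lyapunov exponents from above, whereas localization requires a lower bound on the smallest one. Moreover, some transverse correlations do produce extended states.~\cite{Sil,Moura,Kirsch} One would therefore like to know exactly which ones do.

The rigorous theory provides sufficient conditions for localization. Goldsheid and Margulis proved that the Lyapunov exponents are distinct when the transfer matrices generate a Zariski dense subgroup of the symplectic group,~\cite{GM} and Klein, Lacroix and Speis proved localization for the Anderson model on a strip.~\cite{KLS} The closest works to ours are those of Goldsheid and of Macera and Sodin. Goldsheid showed that the exponents are distinct at all but finitely many energies if the rung matrices generate the Jordan algebra of \emph{all} symmetric matrices. He also obtained Zariski density at every energy if they are irreducible and two of them differ by a matrix of rank one.~\cite{Goldsheid} Under the latter hypothesis Macera and Sodin proved spectral and dynamical localization, allowing also certain random hoppings.~\cite{MS} Related models are reviewed in Ref.~\onlinecite{Boumaza}. A recent theorem for general ergodic ladders takes the positivity of the smallest exponent as its input.~\cite{WZZ}

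In this paper we remove all algebraic hypotheses on the rungs and obtain a condition that is necessary as well as sufficient. To our knowledge no such criterion was available. The transfer matrices may now generate a small group, and the exponents may be degenerate. The main observation is that, after the channels without disorder are removed, the group still contains the diagonal copy of $SL(2,\R)$ unless an explicit trace identity holds. This alone forces localization. Section~\ref{model} describes the model and the results. The group is analyzed in Sec.~\ref{group} and its exponents in Sec.~\ref{lyap}. Section~\ref{green} estimates the Green function, Sec.~\ref{states} determines the spectrum, and Sec.~\ref{concl} summarizes.

\section{Model and diagnostic tools}\label{model}

Each rung carries $W$ orbitals, and the Hamiltonian on $\ell^2(\Z,\C^W)$ is
\begin{equation}
(H\psi)_n=L(\psi_{n+1}+\psi_{n-1})+V_n\psi_n .
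\end{equation}
Here $L$ is a fixed real positive definite matrix. The negative definite case follows from $\psi_n\to(-1)^n\psi_n$. The $V_n$ are nonconstant, independent, identically distributed real symmetric matrices, with $\EE\|V_0\|^\eta<\infty$ for some $\eta>0$. The support $\cV$ of their distribution is arbitrary. In the DNA ladder $W=2$, $L=t_\parallel I$, and $\cV$ consists of the matrices
\begin{equation}\label{dna}
\begin{pmatrix}\varepsilon_X&t_\perp\\ t_\perp&\varepsilon_Y\end{pmatrix},\qquad XY\in\{AT,TA,CG,GC\}.
\end{equation}

Fix $V_*\in\cV$ and let $H_*$ be the periodic Hamiltonian with $V_n\equiv V_*$. The disorder acts on the subspace $R=\sum_{V\in\cV}\ran(V-V_*)$ of $\R^W$. The states that never feel it form the closed subspace
\begin{equation}
\cH_0=\{\psi:\ (H_*^j\psi)_n\perp R\ \text{ for all } j\ge0,\ n\in\Z\}.
\end{equation}
These are the wave packets built from Bloch waves $e^{ikn}v$ of $H_*$ with $v\perp R$.

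With $\phi_n=L^{1/2}\psi_n$ the equation $H\psi=E\psi$ becomes
\begin{equation}\label{eq}
\phi_{n+1}+\phi_{n-1}=A_{V_n}(E)\phi_n,\qquad A_V(E)=L^{-1/2}(E-V)L^{-1/2}.
\end{equation}
We define the space of \emph{active channels} and its generic dimension by
\begin{equation}
M_E=\sum_{j=0}^{W-1}A_{V_*}(E)^jL^{-1/2}R,\qquad d=\max_E\dim M_E .
\end{equation}
Every $A_V(E)$ preserves $M_E$, and they all coincide on $M_E^\perp$. Let $\Pi_E$ be the orthogonal projection onto $M_E$, and let $\cA(E)$ be the family of restrictions of the $A_V(E)$ to $M_E$. This family is \emph{nondegenerate}: there is no nonzero common invariant subspace on which all its members agree. Indeed, such a subspace is orthogonal to $L^{-1/2}R$ and hence to $M_E$.

We call a family $\cA$ of symmetric matrices \emph{balanced} if it has nonzero common invariant subspaces $U,U'$, possibly equal, such that
\begin{equation}\label{bal}
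\frac{\tr A|_U}{\dim U}+\frac{\tr A|_{U'}}{\dim U'}=0\qquad\text{for all }A\in\cA .
\end{equation}
An irreducible family is balanced exactly when it is traceless. An energy $E$ is \emph{regular} if $\dim M_E=d$ and either $\cA(E)$ is not balanced, or $d=2$ and $\cA(E)$ is irreducible.

All but finitely many energies are regular. First, $\dim M_E<d$ only at zeros of a nonzero polynomial. Second, the ordered eigenvalues of $A_{V_*}(E)$ increase strictly with $E$. By Eq.~\eqref{bal}, a balanced energy is a zero of a sum of two averages of these eigenvalues, and there are finitely many such sums, each strictly increasing.

In an orthonormal basis of $M_E$, the transfer matrices are
\begin{equation}
T_A=\begin{pmatrix}A&-I\\ I&0\end{pmatrix},\qquad \Phi_N=T_{A_N}\cdots T_{A_1},\qquad A_n=A_{V_n}(E)|_{M_E}.
\end{equation}
They are symplectic, with Lyapunov exponents $\pm\gamma_j(E)$, where $\gamma_1\ge\dots\ge\gamma_d\ge0$. Our results are the following.

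\begin{theorem}\label{main}
(a) Almost surely the continuous spectral subspace of $H$ equals $\cH_0$, and $H$ is absolutely continuous on it. The spectrum is almost surely pure point if and only if
\begin{equation}\label{rank}
\sum_{j=0}^{W-1}(sL+V_*)^jR=\R^W\quad\text{for at least one }s\in\R .
\end{equation}
(b) Almost surely every eigenvalue $E$ is regular, and its eigenfunctions satisfy
\[\limsup_{|n|\to\infty}|n|^{-1}\log\|\psi_n\|\le-\gamma_d(E)<0.\]
(c) Let $P$ project orthogonally onto $\cH_0^\perp$. For each compact interval $\cI$ of regular energies there are $C,c>0$ with
\begin{equation}\label{dyn}
\EE\sup_{t\in\R}\big\|\big(e^{-itH}\chi_\cI(H)P\big)(x,y)\big\|\le Ce^{-c|x-y|}\qquad(x,y\in\Z).
\end{equation}
\end{theorem}

A Jordan algebra of symmetric matrices is a linear space of them that is closed under $XY+YX$. It is then closed under $XYZ+ZYX$ as well.

\begin{theorem}\label{exps}
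At every regular energy $\gamma_d(E)>0$. Suppose also that $\cA(E)$ is irreducible and not traceless. Let $\cJ_0$ be the Jordan algebra generated by $\cA(E)$ and $I$, and let $r$ be the largest number of distinct eigenvalues of an element of $\cJ_0$. Then $\gamma_1,\dots,\gamma_d$ take exactly $r$ values, each $d/r$ times. In particular, they are distinct only if $\cJ_0$ contains all symmetric matrices.
\end{theorem}

The last result drops independence along the ladder.

\begin{theorem}\label{words}
Let $\cV$ be finite, and let $(V_n)$ be any sequence in $\cV$ such that every finite word over $\cV$ occurs in each half-line. Then the absolutely continuous subspace of $H$ equals $\cH_0$.
\end{theorem}

\section{Transfer-matrix group}\label{group}

Let $\cA$ be a nondegenerate family of symmetric $d\times d$ matrices. Let $G\subset Sp(2d,\R)$ be the Zariski closure of the group generated by the $T_A$, and let $\fg$ be its Lie algebra. Put
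\[
\nn_+(X)=\begin{pmatrix}0&X\\0&0\end{pmatrix},\quad
\nn_-(X)=\begin{pmatrix}0&0\\X&0\end{pmatrix},\quad
\Delta(B)=\begin{pmatrix}B&0\\0&-B^t\end{pmatrix},\quad
J=\nn_-(I)-\nn_+(I).
\]
Then $T_A=e^{\nn_+(A)}J$, and for symmetric $X,Y,Z$,
\begin{equation}\label{br}
[\nn_+(X),\nn_-(Y)]=\Delta(XY),\qquad[\Delta(B),\nn_+(Z)]=\nn_+(BZ+ZB^t).
\end{equation}
We study the space $\cJ=\{X=X^t:\nn_+(X)\in\fg\}$. The use of unipotent elements and Jordan products in this problem goes back to Refs.~\onlinecite{GM,Goldsheid}. The brackets \eqref{br} are those of the Tits--Kantor--Koecher construction.

\begin{lemma}\label{alg}
(i) If $X,Y,Z\in\cJ$, then $\nn_-(X)\in\fg$ and $XYZ+ZYX\in\cJ$.
(ii) $\cA\subset\cJ$.
(iii) If $\cA$ is not balanced, then $I\in\cJ$.
\end{lemma}

\begin{proof}
(i) This follows from $T_A^{-1}\nn_+(X)T_A=-\nn_-(X)$ and Eq.~\eqref{br}.

(ii) The integer powers of $T_AT_{A'}^{-1}=e^{\nn_+(A-A')}$ are Zariski dense in the corresponding one-parameter group. Hence $A-A'\in\cJ$ for $A,A'\in\cA$. Let $S=\sum_iX_i^2$, summed over a basis of $\cJ$. Then $\Delta(S)\in\fg$, and
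\[
T_A\Delta(S)T_A^{-1}=-\Delta(S)+\nn_+(AS+SA).
\]
Thus $AS+SA\in\cJ$ for every $A\in\cA$.

The kernel of $S$ is the common kernel of $\cJ$. If $Sv=0$, then $0=(AS+SA)v=SAv$. So $\ker S$ is invariant under $\cA$, and all differences $A-A'$ vanish on it. Nondegeneracy gives $S>0$. The map $X\mapsto XS+SX$ is therefore injective on symmetric matrices. By (i) it preserves $\cJ$, so it maps $\cJ$ onto $\cJ$. Since it sends $A$ into $\cJ$, we obtain $A\in\cJ$.

(iii) Let $u$ be the orthogonal projection of $I$ onto $\cJ$ for the inner product $\tr XY$. Take $X\in\cJ$ and set $C=[u,X]$, an antisymmetric matrix. The map
\[
Z\mapsto[C,Z]=(uXZ+ZXu)-(XuZ+ZuX)
\]
is skew-adjoint on symmetric matrices and preserves $\cJ$. Hence it commutes with the projection onto $\cJ$. It annihilates $I$, so $[C,u]=0$. Then $\tr C^2=\tr([C,u]X)=0$, which gives $C=0$. Thus $u$ commutes with $\cJ$, and its eigenspaces are invariant under $\cA$.

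Suppose that $u$ has an eigenvalue $c\ne1$. Put $U=\ker(u-c)$ and $U'=\ker(u+c)$. The orthogonal projection $q$ onto $U+U'$ is a polynomial in $u^2$. By (i), multiplication by $u^2$ preserves $\cJ$. Hence $qX\in\cJ$, and $\tr\big((I-u)qX\big)=0$ for all $X\in\cJ$.

If $c=0$, this says that $\tr X|_U=0$, which is Eq.~\eqref{bal} with $U'=U$. If $c\ne0$, it says that
\[
(1-c)\tr X|_U+(1+c)\tr X|_{U'}=0 .
\]
The choice $X=u$ gives $(1+c)\dim U'=(1-c)\dim U\neq0$. Dividing by this number yields Eq.~\eqref{bal} again. So $u=I$ unless $\cA$ is balanced.
\end{proof}

\section{Lyapunov exponents}\label{lyap}

We use two known results. Let $g_n$ be independent, identically distributed invertible real matrices with $\EE\log^+\|g_1^{\pm1}\|<\infty$. Let $G$ be the Zariski closure of the group generated by their support.

(A) \emph{Furstenberg's theorems} (Ref.~\onlinecite{BL}, Part A, Chap.~III). Suppose $G$ is strongly irreducible, meaning that it preserves no finite union of proper nonzero subspaces. Then $n^{-1}\EE\log\|g_n\cdots g_1v\|$ tends to the top exponent, uniformly in unit vectors $v$. If $G$ is also noncompact and has determinant one, that exponent is positive.

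(B) \emph{Regularity of the Lyapunov vector} (Refs.~\onlinecite{GR,GM}; Ref.~\onlinecite{BQ}, Theorem 10.9). Suppose $G$ is Zariski connected and closed under transposition, hence reductive. Let $K$ be its subgroup of orthogonal matrices, and let $\fa$ be a maximal commuting space of symmetric elements of $\fg$. Then $G=Ke^{\fa}K$. Write $g_n\cdots g_1\in Ke^{\kappa_n}K$, with $\kappa_n$ in a fixed closed Weyl chamber. Then $\kappa_n/n$ converges almost surely to a deterministic $\kappa\in\fa$, and no root of $\fa$ in $\fg$ vanishes at $\kappa$.

A \emph{Lagrangian frame} is a real $2d\times d$ matrix $F=\binom XY$ with orthonormal columns and $X^tY=Y^tX$. We write $\xi_F\in\Lambda^d\R^{2d}$ for the wedge product of its columns. Put $F_+=\binom I0$, $\xi_+=\xi_{F_+}$ and $\Gamma_k=\gamma_1+\dots+\gamma_k$, with $\Gamma_0=0$.

\begin{lemma}\label{pos}
At a regular energy $\gamma_d>0$, and
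\begin{equation}\label{unif}
\liminf_{n\to\infty}\ \min_F\ n^{-1}\EE\log\|\Lambda^d\Phi_n\,\xi_F\|\ge\Gamma_d .
\end{equation}
\end{lemma}

\begin{proof}
Besides $\gamma_d>0$, we will find a subspace $\cX\subset\Lambda^d\R^{2d}$ with these properties:
\begin{enumerate}
\item The orthogonal projection $\pi$ onto $\cX$ commutes with $G$, and $G$ is strongly irreducible on $\cX$.
\item $\|\Lambda^dg|_\cX\|=\|\Lambda^dg\|$ for every product $g$ of transfer matrices.
\item $\pi\xi_F\ne0$ for every Lagrangian frame.
\end{enumerate}
By compactness $\|\pi\xi_F\|$ is then bounded below. Equation~\eqref{unif} follows from (A) applied on $\cX$, since $\|\Lambda^dg\,\xi_F\|\ge\|\Lambda^dg\,\pi\xi_F\|$.

\emph{Case 1: $\cA(E)$ is not balanced.} By Lemma~\ref{alg}, $\cJ$ is a Jordan algebra containing $I$ and $\cA(E)$, and $J\in\fg$. Each generator $T_A=e^{\nn_+(A)}e^{\pi J/2}$ lies in the identity component, so $G$ is Zariski connected. It is closed under transposition because $g^t=Jg^{-1}J^{-1}$.

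The symmetric elements of $\fg$ that commute with $\Delta(I)$ have the form $\Delta(B)$ with $B$ symmetric. By Eq.~\eqref{br}, such an element lies in $\fg$ exactly when $B\in\cJ$. We may thus take $\fa=\Delta(\mathcal C)$, where $\mathcal C$ is any maximal commuting subspace of $\cJ$. By maximality, $\mathcal C$ contains $I$ and is closed under products. It is therefore spanned by mutually orthogonal projections $p_1,\dots,p_r$ with sum $I$.

Write $\kappa=\Delta(\sum_ib_ip_i)$. The exponents $\gamma_j$ are the numbers $|b_i|$, with multiplicities $\operatorname{rank}p_i$. By Eq.~\eqref{br}, $\nn_+(p_i)$ is a root vector whose root has value $2b_i$ at $\kappa$. Hence (B) gives $b_i\ne0$ for all $i$, that is, $\gamma_d>0$.

Let $\cX$ be the span of the orbit $G\xi_+$. Since $G^t=G$, the orthogonal projection onto any invariant subspace commutes with $G$. The top eigenvalue of $\Lambda^de^{\Delta(I)}$ is simple, with eigenvector $\xi_+$, so such a projection sends $\xi_+$ to $0$ or to $\xi_+$. Thus $\cX$ is irreducible. It is strongly irreducible because $G$ is Zariski connected. This proves property 1.

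Conjugation by $k_i=\exp\frac\pi2\big(\nn_-(p_i)-\nn_+(p_i)\big)\in K$ reverses the sign of the $i$th coordinate of $\fa$. So each $g\in G$ lies in $Ke^{\Delta(B)}K$ for some $B\ge0$ in $\mathcal C$. The norm of $\Lambda^de^{\Delta(B)}$ is $e^{\tr B}$ and is attained at $\xi_+$. This proves property 2.

Finally, for $F=\binom XY$,
\[
\langle\Lambda^de^{\theta J}\xi_+,\xi_F\rangle=\det(X\cos\theta+Y\sin\theta).
\]
This does not vanish for all real $\theta$, since $X+iY$ is unitary. Property 3 follows.

\emph{Case 2: $d=2$ and $\cA(E)$ is irreducible and traceless.} Irreducibility implies that $\cA(E)$ spans all traceless symmetric $2\times2$ matrices. Identify $(x,y)\in\R^2\oplus\R^2$ with $(z,w)=(x_1+ix_2,\,y_1-iy_2)\in\C^2$. For $X=\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$ and $\alpha=a+ib$,
\[
\nn_+(X)(z,w)=(\alpha w,0),\quad\nn_-(X)(z,w)=(0,\bar\alpha z),\quad T_X(z,w)=(\alpha\bar z-\bar w,\bar z).
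\]
By Lemma~\ref{alg}, $G$ contains $SL(2,\C)$, so (A) gives $\gamma_1>0$. Every product $g$ of transfer matrices is complex linear or antilinear. Its singular values therefore come in equal pairs, and $\gamma_2=\gamma_1$.

Let $\cX$ be the fixed space of the orthogonal involution $\Lambda^2(i)$ of $\Lambda^2\R^4$, which commutes with $G$. The correspondence $v\wedge iv\mapsto vv^*$ identifies $\cX$ with the Lorentz representation of $SL(2,\C)$ on Hermitian matrices. This gives property 1. Property 2 follows from $\|\Lambda^2g(v\wedge iv)\|=\|gv\|^2$. If $\pi\xi_F=0$, then multiplication by $i$ preserves the plane of $F$ and has determinant $-1$ on it. This is impossible since $i^2=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exps}]
Only the multiplicities remain, and we are in Case 1. We know that $\cJ_0\subset\cJ$. The Lie algebra generated by $\nn_\pm(\cJ_0)$ is spanned by these matrices and the $\Delta(XY)$ with $X,Y\in\cJ_0$. It is algebraic, being generated by nilpotent matrices (Ref.~\onlinecite{Borel}, \S7), and its group contains every $T_A$. Hence $\cJ=\cJ_0$. Choose $\mathcal C$ to contain an element with the largest number of distinct eigenvalues. The number of projections $p_i$ is then the number $r$ of the theorem.

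Suppose $i\neq j$ and $p_iXp_j\ne0$ for some $X\in\cJ$. Then $Y=p_iXp_j+p_jXp_i\in\cJ$. Its square commutes with $\mathcal C$, so $Y^2=c_ip_i+c_jp_j$ with $c_i,c_j>0$. Thus $p_iXp_j$ maps $\ran p_j$ bijectively onto $\ran p_i$. Taking Jordan products of such elements $Y$ shows that this relation between distinct indices is transitive. By irreducibility it holds for all pairs.

All the $p_i$ therefore have rank $d/r$. Also $\nn_+(Y)$ is a root vector with root $b_i+b_j$, and conjugation by $k_j$ gives the root $b_i-b_j$. By (B) the $|b_i|$ are distinct. If $r=d$, the $p_i$ and the matrices $Y$ span all symmetric matrices.
\end{proof}

\section{Green function}\label{green}

Let $h$ be the operator $\phi\mapsto(\phi_{n+1}+\phi_{n-1}-A_n\phi_n)_n$ on $M_E$-valued functions in the box $[x-N,x+N]$, with Dirichlet conditions. Given $\beta>0$, we call the box \emph{good} at $E$ if $\cG=h^{-1}$ exists and
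\[
\|\cG(x,x-N)\|_{\rm HS}^2+\|\cG(x,x+N)\|_{\rm HS}^2<e^{-2\beta N}.
\]
Otherwise it is \emph{bad}. In a good box, every $M_E$-valued solution of Eq.~\eqref{eq} obeys
\begin{equation}\label{step}
\|\phi_x\|\le e^{-\beta N}\big(\|\phi_{x-N-1}\|+\|\phi_{x+N+1}\|\big).
\end{equation}

\begin{lemma}\label{box}
Let $E_0$ be regular and $0<\beta<\gamma_d(E_0)$. There are a compact interval $\cI$, with $E_0$ in its interior, and constants $C,c>0$ such that for all $N\ge1$:

(i) For each $E\in\cI$, a given box is bad at $E$ with probability at most $Ce^{-cN}$.

(ii) For two disjoint boxes, the probability that both are bad at some common $E\in\cI$ is at most $Ce^{-cN}$.
\end{lemma}

\begin{proof}
Near $E_0$ the space $M_E$ has a basis that is polynomial in $E$. It therefore has a continuous orthonormal basis, and $\Pi_E$ is rational in $E$ with no pole nearby. Below, $\gamma_d$ and $\Gamma_k$ are evaluated at $E_0$. Fix $\epsilon>0$ with $4\epsilon<\gamma_d-\beta$.

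\emph{Large deviations.} By Lemma~\ref{pos} there is $m$ such that, at $E_0$,
\[
\EE\log\|\Lambda^k\Phi_m\|<m(\Gamma_k+\epsilon/2),\qquad
\EE\log\|\Lambda^d\Phi_m\xi_F\|>m(\Gamma_d-\epsilon/2)
\]
for $k=d-1,d$ and all $F$. These logarithms are continuous in $(E,F)$. They are bounded in modulus by $C\sum_{j\le m}\log(2+\|V_j\|)$, which has an exponential moment. By dominated convergence and compactness, the inequalities persist on an interval $\cI$ around $E_0$. Using $e^y\le1+y+y^2e^{|y|}$, we find $s>0$ such that on $\cI$
\[
\EE\|\Lambda^k\Phi_m\|^s\le e^{sm(\Gamma_k+3\epsilon/4)},\qquad
\EE\|\Lambda^d\Phi_m\xi_F\|^{-s}\le e^{-sm(\Gamma_d-3\epsilon/4)} .
\]
Symplectic matrices map Lagrangian subspaces to Lagrangian subspaces, so these bounds multiply over independent blocks of length $m$. By Markov's inequality, for each $E\in\cI$ and each $F$, outside an event of probability $Ce^{-cN}$,
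\begin{equation}\label{ldt}
\|\Lambda^k\Phi_N\|\le e^{(\Gamma_k+\epsilon)N}\ \ (k=d-1,d),\qquad
\|\Lambda^d\Phi_N\xi_F\|,\ \|\Lambda^d\Phi_N^t\xi_+\|\ge e^{(\Gamma_d-\epsilon)N}.
\end{equation}
For the last bound, note that $T_A^t=\Delta(I)T_A\Delta(I)$. Hence $\Phi_N^t$ has the same law as $\Delta(I)\Phi_N\Delta(I)$.

\emph{From norms to determinants.} Let $g$ be a matrix with two largest singular values $\sigma_1\ge\sigma_2$, and let $v,w$ be unit vectors. Write $g=\sigma_1ab^t+g'$ with unit $a,b$ and $\|g'\|=\sigma_2$. Put $\rho=\sigma_1^2|\langle a,w\rangle\langle b,v\rangle|$. Then $\|gv\|\|g^tw\|\le\rho+3\sigma_1\sigma_2$ and $\sigma_1|\langle w,gv\rangle|\ge\rho-\sigma_1\sigma_2$. Consequently
\[
\sigma_1|\langle w,gv\rangle|\ge\|gv\|\|g^tw\|-4\sigma_1\sigma_2 .
\]
Take $g=\Lambda^d\Phi_N$, $v=\xi_F$ and $w=\xi_+$. The singular values of $\Phi_N$ come in reciprocal pairs, so $\sigma_1\sigma_2=\|\Lambda^{d-1}\Phi_N\|^2$. For large $N$, Eq.~\eqref{ldt} then gives $|\det(F_+^t\Phi_NF)|\ge\frac12e^{(\Gamma_d-3\epsilon)N}$. Therefore
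\begin{equation}\label{inv}
\|(F_+^t\Phi_NF)^{-1}\|\le\frac{\|\Lambda^{d-1}\Phi_N\|}{|\det(F_+^t\Phi_NF)|}\le2e^{-(\gamma_d-4\epsilon)N}.
\end{equation}

\emph{One box.} Take $x=0$. Let $\Psi_n$ be the $d\times d$ matrix solution of Eq.~\eqref{eq} with $\Psi_{-N-1}=0$ and $\Psi_{-N}=I$. The operator $h$ is invertible exactly when $\Psi_{N+1}$ is, and then $\cG(0,N)=-\Psi_0\Psi_{N+1}^{-1}$. Write $\binom{\Psi_1}{\Psi_0}=FB$, with $B$ invertible and $F$ a Lagrangian frame independent of $\Phi_N$. Since $\Psi_{N+1}=F_+^t\Phi_NFB$, we have
\[
\|\cG(0,N)\|\le\|(F_+^t\Phi_NF)^{-1}\| .
\]
Condition on $F$ and apply Eq.~\eqref{inv}. Reflection gives the same bound for $\cG(0,-N)$, which proves (i).

\emph{Two boxes.} We use the interval-counting argument of Ref.~\onlinecite{MS}. Extend $h$ by the identity on $M_E^\perp$. Its entries are then rational in $E$, of bounded degree, with a common denominator that does not vanish on $\cI$. By Cramer's rule, the bad energies of a box form a set $\{E\in\cI:p(E)\ge0\}$, where $p$ is a polynomial of degree $O(N)$. This set is a union of $O(N)$ closed intervals, possibly points. If two such sets meet, an endpoint of one belongs to the other. Disjoint boxes are independent, so (i) bounds the probability of this by $O(N)e^{-cN}$.
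\end{proof}

\section{Localized and extended states}\label{states}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Decay of solutions.} This step is the usual iteration of Green function bounds.~\cite{DK,MS} Fix $\beta$ and $\cI$ as in Lemma~\ref{box}. By the Borel--Cantelli lemma, almost surely the following holds for all large $N$. If $y\in\{0,1\}$ and $2N+1<|x|\le2N^2$, then no $E\in\cI$ is bad for both boxes centered at $x$ and $y$.

Let $\phi\ne0$ be a polynomially bounded $M_E$-valued solution with $E\in\cI$. Then $\phi_y\ne0$ for some $y\in\{0,1\}$. By Eq.~\eqref{step}, the box at $y$ is bad for all large $N$. All the boxes with $2N+1<|x|\le2N^2$ are therefore good. For large $|n|$, take $N=\lceil|n|^{1/2}\rceil$ and iterate Eq.~\eqref{step} $\ell=\lfloor|n|/(N+1)\rfloor-2$ times, starting from $n$. The centers stay in the good range, so $\|\phi_n\|\le(2e^{-\beta N})^\ell\max_{|x|\le2|n|}\|\phi_x\|$. Hence $\limsup|n|^{-1}\log\|\phi_n\|\le-\beta$.

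For each rational $\beta>0$, countably many intervals $\cI$ cover the regular energies with $\gamma_d>\beta$. So, almost surely, at every regular energy all polynomially bounded $M_E$-valued solutions decay at rate at least $\gamma_d(E)$.

\emph{Part (b).} A fixed $E$ is almost surely not an eigenvalue. Indeed, the numbers $\EE\tr\chi_{\{E\}}(H)(n,n)$ do not depend on $n$ and have sum at most $2W$, so they vanish. Thus all eigenvalues are regular. If $\psi$ is an eigenfunction, the component of $L^{1/2}\psi$ in $M_E^\perp$ is a square-summable solution of an equation with constant coefficients. It must vanish, and the preceding step applies.

\emph{Part (a).} Let $f=\delta_n\otimes v$ with $0\neq v\in R$, and let $\rho_f$ be its spectral measure. Define the components of $\psi_x(E)$ as the Radon--Nikodym derivatives, with respect to $\rho_f$, of the mixed spectral measures of $f$ with the basis vectors at rung $x$. For $\rho_f$-almost every $E$ we have $H\psi=E\psi$ and $\langle v,\psi_n\rangle=1$. Also $\int\|\psi_x\|^2d\rho_f\le W$ for all $x$, so $\psi$ is polynomially bounded for almost every $E$.

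Now $\phi=\Pi_EL^{1/2}\psi$ solves Eq.~\eqref{eq}. It is nonzero, because $L^{-1/2}v\in M_E$ gives $\langle L^{-1/2}v,\phi_n\rangle=1$. If $E$ is regular, $\phi$ decays exponentially and $E$ is an eigenvalue. Thus $\rho_f$ is carried by a countable set.

It follows that every $\psi$ in the continuous subspace has $\psi_n\perp R$ for all $n$. Then $\psi$ is in the domain of $H$, and $H_*\psi=H\psi$ is again in the continuous subspace. Iterating gives $\psi\in\cH_0$.

Conversely, $\cH_0$ reduces $H_*$, and $H=H_*$ on it. The Fourier symbol of $H_*$ is $sL+V_*$ with $s=2\cos k$. Its ordered eigenvalues increase in $s$ with slope at least $\|L^{-1}\|^{-1}$, so $H_*$ is purely absolutely continuous. Finally, $\psi\in\cH_0$ exactly when $\hat\psi(k)$ is orthogonal to $\sum_{j<W}(sL+V_*)^jR$ for almost every $k$. This space has its maximal dimension for all but finitely many $s$. Hence $\cH_0=\{0\}$ is equivalent to Eq.~\eqref{rank}.

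\emph{Part (c).} Let $\psi^k$ be an orthonormal basis of eigenfunctions with eigenvalues in $\cI$. The norm in Eq.~\eqref{dyn} is at most $Q=\sum_k\|\psi^k_x\|\|\psi^k_y\|$. Since $\sum_k\|\psi^k_n\|^2\le W$ for every $n$, we always have $Q\le W$. Cover $\cI$ by finitely many intervals from Lemma~\ref{box}, let $\beta$ be the least of their rates, and set $N=\lfloor(|x-y|-1)/2\rfloor$. Outside an event of probability $Ce^{-cN}$, each $L^{1/2}\psi^k$ satisfies Eq.~\eqref{step} at $x$ or at $y$. The Cauchy--Schwarz inequality then gives $Q\le Ce^{-\beta N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{words}]
Opaque segments destroy absolutely continuous spectrum, an idea found in Refs.~\onlinecite{SS,LS}. Apply Lemma~\ref{box}(i) to the uniform distribution on $\cV$. By Fubini's theorem, for each $N$ some word of length $2N+1$ is bad only on a subset of $\cI$ of measure $O(e^{-cN})$. Choose occurrences of this word centered at $x_+>N$ and $x_-<-N$.

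Let $f=\delta_0\otimes v$ with $v\in R$, and let $\psi(E)=(H-E-i0)^{-1}f$. Its components exist for almost every $E$. By the weak $L^1$ bound for Borel transforms,~\cite{AW} the set where $\|\psi_n(E)\|>t$ has measure at most $C/t$, uniformly in $n$.

The function $\phi=\Pi_EL^{1/2}\psi$ solves Eq.~\eqref{eq} with the source $\delta_{n0}L^{-1/2}v$. The current $j_n=\operatorname{Im}\langle\phi_n,\phi_{n+1}\rangle$ is therefore constant on each side of the origin. Its jump there has modulus $|\operatorname{Im}\langle v,\psi_0\rangle|$, which is $\pi$ times the density of the absolutely continuous part of $\rho_f$. At energies where the word is good, Eq.~\eqref{step} gives
\[
|j_x|\le e^{-\beta N}\big(\|\phi_{x-N-1}\|+\|\phi_{x+N+1}\|\big)\|\phi_{x+1}\|,\qquad x=x_\pm .
\]
Both currents tend to zero in measure as $N\to\infty$, so the density vanishes on $\cI$. Countably many such intervals cover the regular energies. The hypothesis on the sequence is shift invariant, so the absolutely continuous subspace is orthogonal to every $\delta_n\otimes v$. As in part (a), it then equals $\cH_0$.
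\end{proof}

When all strands have the same hopping, the results take a simpler form.

\begin{corollary}
Let $L=t_\parallel I$ with $t_\parallel\neq0$. Let $\mathcal K$ be the span of the vectors that are eigenvectors of every $V\in\cV$ with an eigenvalue independent of $V$. Then $\cH_0=\ell^2(\Z,\mathcal K)$. Outside a set of at most $\lfloor W/3\rfloor$ energies, $\gamma_d(E)>0$, and Eq.~\eqref{dyn} holds on compact intervals avoiding that set. The number $\lfloor W/3\rfloor$ is optimal.
\end{corollary}

\begin{proof}
Split $\R^W$ orthogonally into irreducible subspaces for $\cV$. This splits $H$ into independent-of-energy blocks. Blocks on which $V$ is constant are one-dimensional and give free chains. On any other block, of dimension $m$, irreducibility makes $M_E$ the whole block at every energy. So Eq.~\eqref{rank} holds there, and the constant blocks span $\mathcal K$. An energy fails to be regular for the block only if $m\ge3$ and the trace of $V$ on the block equals $mE$ for all $V\in\cV$. This excludes at most one energy for each block of dimension at least three. Apply Theorems~\ref{main} and \ref{exps} to each block.

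For optimality we use the odd-channel effect of chiral wires.~\cite{BMSA} Take $W=3$, and let $V_{12}$ and $V_{23}$ be independent and nonconstant, with the other entries on and above the diagonal equal to zero. This family is irreducible. Put $S=\diag(1,-1,1)$. At $E=0$, the involution $\Delta(S)$ anticommutes with every $T_A$ and with $J$. Its two eigenspaces are three-dimensional and are dual under the symplectic form, so $\Phi_{2n}$ has opposite exponents on them. Each $T_A$ exchanges the two spaces, so by stationarity they also carry the same exponents. A list of three numbers that is symmetric under a change of sign contains zero. Hence $\gamma_3(0)=0$. Direct sums of copies shifted in energy, completed by scalar random chains, attain the bound.
\end{proof}

For the DNA ladder \eqref{dna}, two of the rung matrices have an invertible difference unless $\varepsilon_A=\varepsilon_T=\varepsilon_C=\varepsilon_G$. Outside that case $\mathcal K=\{0\}$, and there is no exceptional energy since $W=2$. Thus, for every $t_\parallel\ne0$ and every $t_\perp$, both exponents are positive at all energies, and Eq.~\eqref{dyn} holds on the whole spectrum with $P=I$. For the particular energies of Ref.~\onlinecite{Diaz} the differences span all diagonal matrices, so that case is also accessible to the methods of Refs.~\onlinecite{GM,MS}.

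With unequal hoppings, extended states need not come from a chain that decouples in a fixed basis. Let $W=3$, $0<|a|<1$, and
\[
L=\begin{pmatrix}1&0&a\\0&1&0\\a&0&1\end{pmatrix},\qquad
V_n=\begin{pmatrix}0&0&0\\0&0&1\\0&1&\omega_n\end{pmatrix},
\]
with random $\omega_n$. These matrices have no proper nonzero common invariant subspace. Nevertheless, $e^{ikn}(1,-2a\cos k,0)^t$ is a solution with energy $2\cos k$ for every realization. Such bands are the reason for the parameter $s$ in Eq.~\eqref{rank}.

\section{Conclusions}\label{concl}

For ladders with independent rungs and a fixed definite hopping matrix, we have determined the spectral type for every transverse correlation. Extended states exist exactly when a band of Bloch waves avoids the disorder, and Eq.~\eqref{rank} decides whether this happens. The remaining states are exponentially localized, and there is no singular continuous spectrum. Longitudinal correlations that forbid no finite word create no further absolutely continuous spectrum. Base pairing in DNA leaves no band free of disorder, so the conclusion of Ref.~\onlinecite{Diaz} holds for all hoppings and all base energies that are not all equal.

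Our proof gives no numerical bound on the localization length. It does not treat random or indefinite hopping matrices, and it does not decide in general whether $\gamma_d$ vanishes at the finitely many energies that are not regular.

\end{document}
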